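\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\leak}{\operatorname{leak}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title{Bayesian Conversations with One Binary Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian conversations in which one agent has two types and the other has any number $m$ of types. We show that every such conversation is equivalent to one in which the binary agent makes a sequence of proposals and the other agent only accepts or rejects.

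We then determine the cost of limiting interaction. Reproducing a conversation exactly in $T$ rounds reveals $\Theta(\min\{1/T,\,m^2/T^2\})$ additional information in the worst case, with universal constants. Hence $\Theta(\min\{1/\varepsilon,\,m/\sqrt\varepsilon\})$ rounds are necessary and sufficient to come within $\varepsilon$ of the information complexity of every task in which one party holds a bit. This settles the convergence-rate question of Braverman and Schneider for that class of tasks. The upper bound also shows that every ex-post individually rational outcome with a binary sender can be implemented exactly in $T$ rounds with root-mean-square regret $O(m/T)$, for any action set. Finally, we give a scheme for optimizing over conversations of unbounded length, with approximate obedience, whose running time is polynomial in the numbers of types and actions.
\end{abstract}

\section{Introduction}

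Two agents who take turns disclosing information can reach outcomes that a single message cannot. Paes Leme, Schneider, Shang and Zheng~\cite{PSSZ} model such exchanges as \emph{Bayesian conversations}, a two-sided version of Bayesian persuasion~\cite{KG}. Alice and Bob have private types and commit to a protocol for talking, after which Alice acts. Even with two types per agent and two actions, optimal welfare may require infinitely many rounds. The same phenomenon occurs when the agents want to compute a function while revealing as little as possible~\cite{BGPW}.

This raises two questions. What do long conversations look like? And how much is lost by allowing only $T$ rounds? Sharp answers are known in very small cases. The convergence theorem of~\cite{PSSZ} concerns two types per agent and two actions, and the finite grid behind it fails once one agent has three types. For information complexity, the gap is $\Theta(1/T^2)$ for the AND of two bits~\cite{BGPW}. The best general bound we know of uses $(N/\varepsilon)^{O(N)}$ rounds to reach a gap of $\varepsilon$, where $N$ is the number of type pairs~\cite{BS}.

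We answer both questions when \emph{one} agent has a binary type. The other agent may have any finite type space, and the types may be correlated. This covers a standard setting in persuasion: the sender knows whether a product is good or a defendant is guilty, and the receiver has rich private information.

\subsection{Our Results}

Our first result is a normal form (Theorem~\ref{thm:normal}). If Bob is binary, then Alice never needs to tell him what to talk about. Bob can draw a list of proposals in advance and read it out until she accepts one. This preserves the joint distribution of types and posteriors exactly, and with it welfare and ex-post individual rationality (IR). It also leads to an algorithm for games with many types of Alice (Theorem~\ref{thm:algo}).

Our main result (Theorem~\ref{thm:main}) measures the value of additional rounds without reference to a particular game. Any conversation can be reproduced in two rounds if an agent reveals his type, so the issue is how much \emph{more} a short conversation must reveal. When the other agent has $m$ types, the worst-case answer is
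\[
\Theta\!\left(\min\left\{\frac1T,\ \frac{m^2}{T^2}\right\}\right)
\qquad\text{for all } m,T\ge2 .
\]
Thus the inverse-square rate of the AND function is an upper bound for every problem with a binary agent, and in the worst case it takes over after about $m^2$ rounds.

The theorem gives tight round bounds for information complexity (Corollary~\ref{cor:ic}) and a convergence rate for alternating concavification of smooth objectives (Corollary~\ref{cor:smooth}). In the model of~\cite{PSSZ}, welfare is discontinuous in the beliefs. There our construction loses no welfare at all, and violates Bob's participation constraint by $O(m/T)$ in root mean square (Corollary~\ref{cor:ir}).

\subsection{Related Work}

\paragraph{Conversations between informed agents.}
The model, the ex-post IR constraint and the ``windmill'' instance that inspires our lower bound are taken from~\cite{PSSZ}. That paper asks for extensions to more types, more actions and two action-takers. Its linear convergence holds under exact IR, with constants that depend on the game. Our bounds are uniform over games, and in exchange they relax one incentive constraint slightly. Mao et al.~\cite{MPW} study equilibrium conversations in bilateral trade, where two rounds suffice if the buyer is binary. The underlying belief processes are the bimartingales of Aumann and Hart~\cite{AH}.

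\paragraph{Rounds and information complexity.}
Ma and Ishwar~\cite{MI} describe the infinite-message limit by alternating concave envelopes. Braverman et al.~\cite{BGPW} find its convergence rate for AND. Braverman and Schneider~\cite{BS} prove the general bound quoted above, and their first open problem asks for the true dependence on $\varepsilon$ and the input size. Basu et al.~\cite{BKMN} show that perfect privacy can require arbitrarily many rounds even with binary inputs, so some leakage must be allowed.

\paragraph{Techniques.}
We embed Bob's messages in Brownian motion through exit times, as in Dubins~\cite{Dubins}. Signals are also replaced by random walks in~\cite{BGPW,BS}. Here one path serves all of Alice's possible messages at once. Our rounding step keeps a random offset stationary while moving rarely. This idea appears in $(s,S)$ pricing~\cite{CS}, in the lazy-leader algorithm of Kalai and Vempala~\cite{KV}, and in online vector balancing~\cite{LSS}. The easier $O(1/T)$ bound lets Bob speak ahead of time, in the spirit of the bundling argument in~\cite{BS}.

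\section{Problem Description and Preliminaries}

Alice has a type $a\in\Theta_A$, where $|\Theta_A|=m\ge2$. Unless stated otherwise, Bob has a type $b\in\{0,1\}$. The pair $\theta=(a,b)$ is drawn from a common prior $\mu$, which need not be a product. We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy, all in nats.

\subsection{Communication protocols}

\begin{definition}[Conversations]
A conversation $\pi$ is a finite rooted tree. Each internal node has a speaker, who selects a child at random with probabilities that depend on the speaker's type. Leaves are called \emph{transcripts}, and the \emph{length} of a transcript is its depth. A $T$-round conversation has all lengths at most $T$.
\end{definition}

Requiring the speakers to alternate and Bob to speak last, as in~\cite{PSSZ}, costs at most one round. Agents may also draw private randomness in advance, since averaging over it given the type and history gives an equivalent conversation. The probability of reaching a node $v$ factors as
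\[
\P(v\mid a,b)=\alpha_v(a)\,\beta_v(b).
\]
We write $p_v$ for the posterior distribution of $\theta$ at $v$.

\begin{definition}[Simulations]
A \emph{simulation} of $\pi$ is a conversation $\pi'$ with a map $Z$ from its transcripts to those of $\pi$. We require that, for every type pair, the image $Z=Z(\Pi')$ of its random transcript $\Pi'$ is distributed exactly as the transcript of $\pi$. Its \emph{leakage} is
\[
\leak_\mu(\pi')=I(\theta;\Pi'\mid Z)=H(\theta\mid Z)-H(\theta\mid\Pi')=\E\,\KL(p_{\Pi'}\,\|\,p_Z).
\]
It is \emph{Bob-exact} if each transcript $h$ has $\P(h\mid a,b)=\alpha'_h(a)\beta_{Z(h)}(b)$ for some function $\alpha'_h$.
\end{definition}

In a Bob-exact simulation, each type of Alice ends with the belief she would have had at $Z$. We use three elementary facts.

\paragraph{Two-round simulations.}
Bob can reveal $b$ and let Alice sample and announce $Z$. This leaks at most $\ln2$. Alternatively, Alice can reveal $a$ and let Bob sample and announce $Z$. This is Bob-exact.

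\paragraph{Grafting.}
Let $\pi_1$ simulate $\pi$. At each internal node $v$ of depth $T$ in $\pi_1$, replace the subtree by a simulation $\pi'_v$ of that subtree. The result simulates $\pi$, and by the chain rule its leakage is
\begin{equation}\label{eq:graft}
\leak_\mu(\pi_1)+\sum_v\P(v)\,\leak_{p_v}(\pi'_v).
\end{equation}
It is Bob-exact if all its parts are. At nodes of probability zero, $p_v$ can be chosen arbitrarily.

\paragraph{Bounding leakage.}
Suppose that a random variable $\Xi$ determines $\Pi'$. For any distributions $Q(\cdot\mid Z)$ that do not depend on the types, the variational formula for mutual information gives
\begin{equation}\label{eq:var}
\leak_\mu(\pi')\le I(\theta;\Xi\mid Z)\le\E\,\KL\bigl(\P(\Xi\in\cdot\mid\theta,Z)\,\big\|\,Q(\cdot\mid Z)\bigr).
\end{equation}

\subsection{Actions and incentives}\label{sec:actions}

For statements about incentives we follow~\cite{PSSZ} and take independent types with full support. A posterior is then a pair $(q_A,q_B)$. After the conversation Alice chooses $r\in R$, and the utilities are $u_A(a,b,r),u_B(a,b,r)\in[0,1]$. Unless stated otherwise, she plays a fixed best response $r^*(a,q_B)$. Let $u_b^0$ be the expected utility of type $b$ without communication.

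If type $a$ plays $r(a)$ at a transcript with posterior $(q_A,q_B)$, Bob's \emph{regret} there is
\[
\max_{b\in\operatorname{supp}q_B}\Bigl(u_b^0-\E_{a\sim q_A}\,u_B\bigl(a,b,r(a)\bigr)\Bigr)^+ .
\]
The expectation also covers any randomness in $r(a)$. The conversation is \emph{ex-post IR} if the regret is zero at every transcript of positive probability. Its welfare is $\E[u_A+u_B]$.

\section{Conversations as Sequences of Proposals}

In a \emph{proposal conversation}, Bob privately draws a list whose distribution depends only on $b$. He announces its entries one at a time. Alice answers each with ``accept'' or ``reject'', and the first acceptance ends the conversation.

\begin{theorem}\label{thm:normal}
If Bob has two types, every conversation is simulated by a proposal conversation whose leakage is zero under every prior. In particular, the two induce the same joint distribution of types and posteriors.
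\end{theorem}

The idea is that Alice can run the original conversation privately, reading all of Bob's replies from one random path.

\subsection{Constructing the list}

Fix a conversation $\pi$ and delete the nodes that no type pair can reach.

\begin{lemma}\label{lem:list}
There are a factorization $\P(\ell\mid a,b)=\alpha_\ell(a)\beta_\ell(b)$ and a random list $\cL$ of distinct transcripts of $\pi$, whose law depends only on $b$, with the following properties.
\begin{enumerate}
\item[(i)] For every $a$, we have $\sum_{\ell\in\cL}\alpha_\ell(a)=1$.
\item[(ii)] There are numbers $\gamma(\lambda)\ge0$ such that, for every sequence $\lambda$ with last entry $\ell$,
\[
\P(\cL\text{ begins with }\lambda\mid b)=\gamma(\lambda)\,\beta_\ell(b).
\]
For each $\ell$, the numbers $\gamma(\lambda)$ over sequences ending in $\ell$ sum to one.
\end{enumerate}
\end{lemma}

\begin{proof}
Break each of Bob's messages into binary messages. For a node $v$, put
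\[
\bar\beta_v=\tfrac12\bigl(\beta_v(0)+\beta_v(1)\bigr),\qquad y_v=\beta_v(1)/(2\bar\beta_v).
\]
If all children of one of Bob's nodes have the same value of $y$, his message there is a type-independent coin toss, and we let Alice make it. We use the factorization of the resulting tree. Each remaining node $v$ of Bob has children $v^-,v^+$ with $y_{v^-}<y_v<y_{v^+}$. Since $\beta_v=\beta_{v^-}+\beta_{v^+}$, the number $y_v$ is the average of $y_{v^\pm}$ with weights $\bar\beta_{v^\pm}/\bar\beta_v$.

Let $Y$ be Brownian motion started at $1/2$ and absorbed at $0$ and $1$. Bob draws $Y$ conditioned on $Y_\infty=b$. Probabilities not conditioned on $b$ refer to the unconditioned motion.

Define stopping times $\tau_v\in[0,\infty]$ recursively, with time $0$ at the root. The children of a node of Alice inherit its time, as do the children of any node with infinite time. At a node $v$ of Bob with $\tau_v<\infty$, run $Y$ until it hits $y_{v^-}$ or $y_{v^+}$. The corresponding child receives this hitting time, and the other child receives $\infty$. By induction and the formula for exit probabilities,
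\[
\P(\tau_v<\infty)=\bar\beta_v,\qquad Y_{\tau_v}=y_v\ \text{ on }\{\tau_v<\infty\}.
\]
Let $\cL$ list the leaves with finite time in increasing order of time, breaking ties in a fixed order.

The nodes with finite time form a subtree. It contains all children of each of its Alice nodes and exactly one child of each of its Bob nodes. The vector $\alpha$ is additive over children at Alice's nodes and unchanged at Bob's. This proves (i).

For (ii), let $E$ be the event that $\cL$ begins with $\lambda$. It implies $\tau_\ell<\infty$ and is determined by the path up to $\tau_\ell$. The strong Markov property gives $\P(Y_\infty=1\mid E)=y_\ell$. By Bayes' rule, $\P(E\mid b)=\P(E)\beta_\ell(b)/\bar\beta_\ell$. Take $\gamma(\lambda)=\P(E)/\bar\beta_\ell$. These numbers sum to $\P(\tau_\ell<\infty)/\bar\beta_\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Bob reads out $\cL=(\ell_1,\ell_2,\dots)$. Having rejected the earlier entries, Alice accepts $\ell_k$ with probability
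\[
\frac{\alpha_{\ell_k}(a)}{1-\sum_{i<k}\alpha_{\ell_i}(a)},
\]
taken to be $1$ if the denominator vanishes. By (i), she accepts some entry, which we call $Z$. The conversation ends with a given sequence $\lambda$, whose last entry is $\ell$, with probability $\gamma(\lambda)\alpha_\ell(a)\beta_\ell(b)$. Hence $Z$ has the required law. Given $Z$, the transcript has law $\gamma$ regardless of the types.
\end{proof}

\subsection{An algorithm for many types}

The proof turns protocol design into a stopping problem, in which Bob's path is fixed and only Alice's acceptance rule is optimized. Discretizing the path gives a linear program whose size is linear in $m$ and $|R|$.

\begin{theorem}\label{thm:algo}
Consider a game as in Section~\ref{sec:actions}, with a binary Bob, finite $R$ and rational data. For $\varepsilon\in(0,1/2)$, one can compute a conversation and an action rule for Alice in time $2^{O(\varepsilon^{-2}\log(1/\varepsilon))}\cdot\operatorname{poly}(\text{input size})$, such that under this rule:
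\begin{enumerate}
\item[(a)] ex-post IR holds exactly;
\item[(b)] welfare is at least that of every ex-post IR conversation, of any length;
\item[(c)] Alice gains at most $\varepsilon$ in expectation by switching to a best response.
\end{enumerate}
\end{theorem}

We defer the proof to Appendix~\ref{app:algo}.

\section{The Value of Additional Rounds}

Define the worst-case cost of a round limit by
\[
\Lambda(m,T)=\sup_{\pi,\mu}\ \inf\bigl\{\leak_\mu(\pi'):\ \pi'\text{ is a $T$-round simulation of }\pi\bigr\},
\]
where Alice has $m$ types and Bob has two.

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that, for all $m,T\ge2$,
\[
c\,\min\left\{\frac1T,\frac{m^2}{T^2}\right\}\ \le\ \Lambda(m,T)\ \le\ C\,\min\left\{\frac1T,\frac{m^2}{T^2}\right\}.
\]
The lower bound holds with independent types.
\end{theorem}

\subsection{Shortening a conversation}

By Lemma~\ref{lem:list}, each type of Alice has a unit budget of acceptance probability, which she spends along Bob's list. A long list spends it in small amounts. We will skip most proposals and spend larger amounts on the others, while keeping each budget within $O(\sigma)$ of its original course. This leaves $O(m/\sigma)$ proposals. The rounding is unbiased, so the simulation is exact and the leakage is of second order in $\sigma$.

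\begin{lemma}\label{lem:fast}
For every $\pi$, $\mu$ and $\sigma\in(0,1]$, there is a Bob-exact simulation of $\pi$ with expected length at most $4m/\sigma$ and leakage at most $96\sigma^2$.
\end{lemma}

\begin{proof}
\noindent\textbf{A stationary rounding step.}\enspace
Let $\cC=[0,\sigma)^{\Theta_A}$, and let $v\ne0$ be a nonnegative vector. For $w\in\cC$, set $t(w,v)=0$ if $w-v\in\cC$. Otherwise, by convexity, the points of $w+\mathbb Zv$ in $\cC$ are $w,w+v,\dots,w+(t-1)v$ for some $t\ge1$, and we set $t(w,v)=t$. Define
\[
S_v(w)=w+\bigl(t(w,v)-1\bigr)v .
\]
On each set $\cC\cap(w+\mathbb Zv)$, this map is a cyclic shift. It is therefore a bijection of $\cC$ made of translations, and it preserves the uniform distribution. For uniform $w$ we obtain
\begin{equation}\label{eq:t}
\E\,t(w,v)=1,\qquad \P\bigl(t(w,v)>0\bigr)\le\|v\|_1/\sigma .
\end{equation}
The identity follows from $\E S_v(w)=\E w$. The inequality holds because $t>0$ requires $w(a)<v(a)$ for some $a$.

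\medskip\noindent\textbf{Rounding Alice's budgets.}\enspace
Let $\rho(s)=12\,(\min\{s,1-s\}^+)^2$. This is a probability density supported on $[0,1]$, and $\sqrt\rho$ is $\sqrt{12}$-Lipschitz on $\mathbb R$. Let $F$ be its distribution function, and put $G(s)=\E F(s+U)$ with $U$ uniform on $[0,\sigma)$. Then $G$ is an increasing bijection from $[-\sigma,1]$ to $[0,1]$.

Fix a list $(\ell_1,\dots,\ell_n)$ from Lemma~\ref{lem:list}, and define
\[
s_k(a)=G^{-1}\Bigl(\sum_{i\le k}\alpha_{\ell_i}(a)\Bigr),\qquad v_k=s_k-s_{k-1}.
\]
Each $v_k$ is nonnegative and nonzero. Since $s_0(a)=-\sigma$ and $s_n(a)=1$,
\begin{equation}\label{eq:total}
\sum_k v_k(a)=1+\sigma\le2\qquad\text{for every }a .
\end{equation}
Take a public seed $w_0$, uniform on $\cC$ and independent of the types and the list. Put
\[
t_k=t(w_{k-1},v_k),\qquad w_k=S_{v_k}(w_{k-1}),\qquad z_k=s_k+w_k .
\]
Then $z_k=z_{k-1}+t_kv_k$. Alice's new acceptance probabilities are
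\[
\alpha'_k(a)=F\bigl(z_k(a)\bigr)-F\bigl(z_{k-1}(a)\bigr).
\]
They are nonnegative and vanish when $t_k=0$. They sum to one because $z_0(a)<0$ and $z_n(a)\ge1$. For the fixed list, every $w_k$ is uniform on $\cC$, so
\begin{equation}\label{eq:unbiased}
\E_{w_0}\,\alpha'_k(a)=G\bigl(s_k(a)\bigr)-G\bigl(s_{k-1}(a)\bigr)=\alpha_{\ell_k}(a).
\end{equation}
Both $t_k$ and $\alpha'_k$ depend only on $w_0$ and $\ell_1,\dots,\ell_k$.

\medskip\noindent\textbf{The conversation.}\enspace
Call an index $k$ \emph{active} if $t_k>0$. In each of his messages, Bob reveals the list up to the next active index. Alice accepts or rejects the entry at that index as in Theorem~\ref{thm:normal}, with $\alpha'_k$ in place of $\alpha_{\ell_k}$. Let $Z$ be the accepted entry.

Given the types and $w_0$, the conversation ends with $\lambda=(\ell_1,\dots,\ell_k)$ with probability
\begin{equation}\label{eq:real}
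\gamma(\lambda)\,\beta_{\ell_k}(b)\,\alpha'_k(a).
\end{equation}
By \eqref{eq:unbiased} and Lemma~\ref{lem:list}(ii), this is a Bob-exact simulation. By \eqref{eq:t} and \eqref{eq:total}, each list has at most $2m/\sigma$ active indices on average. Each active index costs two messages.

\medskip\noindent\textbf{The leakage.}\enspace
Apply \eqref{eq:var} with $\Xi=(w_0,\lambda)$. Let $Q(\cdot\mid\ell)$ have density $\gamma(\lambda)t_k$ with respect to the law of $w_0$, for the sequences $\lambda$ ending in $\ell$. By \eqref{eq:t}, this is a probability distribution. For fixed $(a,b)$, we must bound the relative entropy of \eqref{eq:real} with respect to $\gamma(\lambda)\beta_{\ell_k}(b)\,t_k\alpha_{\ell_k}(a)$. It is at most the $\chi^2$-divergence, which equals
\begin{equation}\label{eq:chi}
\E_{\cL\mid b}\ \sum_k\ \E_{w_0}\,\frac{\bigl(\alpha'_k(a)-t_k\alpha_{\ell_k}(a)\bigr)^2}{t_k\alpha_{\ell_k}(a)} .
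\end{equation}
If a denominator is zero then so is $\alpha'_k(a)$, and the term is omitted.

Fix the list and an index with $v_k(a)>0$, and drop the argument $a$. We have $\alpha_{\ell_k}=v_k\bar\rho$ and $\alpha'_k=t_kv_k\bar\rho'$, where
\begin{align*}
\bar\rho&=\int_0^1\E_U\,\rho\bigl(s_{k-1}+\xi v_k+U\bigr)\,d\xi>0,\\
\bar\rho'&=\int_0^1\rho\bigl(s_{k-1}+\xi v_k+(1-\xi)w_{k-1}+\xi w_k\bigr)\,d\xi .
\end{align*}
The two arguments of $\rho$ differ by at most $\sigma$. The triangle inequality in $L^2$ gives $|\sqrt{\bar\rho'}-\sqrt{\bar\rho}|\le\sqrt{12}\,\sigma$, and hence $(\bar\rho'-\bar\rho)^2\le24\sigma^2(\bar\rho'+\bar\rho)$. Since $\bar\rho$ does not depend on $w_0$, the $k$th term of \eqref{eq:chi} is
\[
\E_{w_0}\frac{t_kv_k(\bar\rho'-\bar\rho)^2}{\bar\rho}
\le24\sigma^2\left(\frac{\E_{w_0}\alpha'_k}{\bar\rho}+v_k\,\E_{w_0}t_k\right)=48\sigma^2v_k .
\]
By \eqref{eq:total}, the sum is at most $96\sigma^2$.

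\medskip\noindent\textbf{Making the seed finite.}\enspace
Each value of $w_0$ gives a finite conversation. Record its probabilities $\P(Z=\ell\mid a,b,w_0)$, its expected length, and the conditional entropy of $\theta$ given its transcript. This is a bounded vector of finite dimension, so its mean is a convex combination of finitely many of its values. Replace the uniform seed by that finite distribution, and let Bob draw it and include it in his first message. The law of $Z$, the expected length and the leakage are unchanged.
\end{proof}

When $m$ is large, it is better to let Bob overshoot the accepted proposal slightly.

\begin{lemma}\label{lem:slow}
For every $\pi$, $\mu$ and $\eta\in(0,1]$, there is a simulation of $\pi$ with expected length at most $4/\eta$ and leakage at most $2\eta$.
\end{lemma}

To pass from expected to worst-case length, we simulate the rare long branches again at a coarser scale.

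\begin{lemma}\label{lem:trunc}
Let $\varphi$ be a positive nonincreasing function on the positive integers, with $\varphi(1)\ge1$ and $\varphi(T)\le4\varphi(2T)$. Suppose that whenever $\varphi(T)<1$, every conversation has, under every prior, a simulation with expected length at most $T/8$ and leakage at most $\varphi(T)$. Then for all $\pi$, $\mu$ and $T$ there is a simulation $\pi'$ with
\[
\leak_\mu(\pi')+\P(\text{length}>T)\le32\,\varphi(T).
\]
If the given simulations are Bob-exact, so is $\pi'$.
\end{lemma}

We defer the proofs of these two lemmas to Appendix~\ref{app:rounds}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Lemma~\ref{lem:trunc} applies to $\varphi(T)=96(32m/T)^2$, by Lemma~\ref{lem:fast} with $\sigma=32m/T$. It also applies to $\varphi(T)=64/T$, by Lemma~\ref{lem:slow} with $\eta=32/T$. For $T\ge3$, use it with threshold $T-2$. At each internal node of depth $T-2$, graft the two-round simulation in which Bob reveals his type. By \eqref{eq:graft}, the leakage is at most $32\varphi(T-2)$, for either choice of $\varphi$. For $T=2$, use the two-round simulation itself.
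\end{proof}

\subsection{A matching lower bound}

We place many narrow windmills side by side along Bob's belief interval. Each involves its own pair of Alice's types and requires Bob's belief to cross a short window many times. A message from Bob starts and ends in at most one window each, so the windmills cannot be run in parallel.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
\noindent\textbf{The conversation.}\enspace
Put
\[
M=\min\bigl\{\lfloor m/2\rfloor,\lfloor\sqrt T\rfloor\bigr\},\qquad \delta=2^{-16}M/T,\qquad n=\lfloor1/(2\delta)\rfloor .
\]
Then $\delta\le1/(8M)$. We use $2M$ types of Alice, named $(j,+)$ and $(j,-)$ for $1\le j\le M$. The prior is uniform on these types and, independently, on $b$. Any other types have probability zero.

Divide $[1/4,3/4]$ into $M$ equal intervals with midpoints $y_j$, and put $y_j^\pm=y_j\pm\delta/2$. The windows $(y_j-2\delta,y_j+2\delta)$ are disjoint and lie in $[1/4,3/4]$.

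Bob draws $Y$ as in Lemma~\ref{lem:list}. For each $j$, he marks the first visit to $y_j^-$, the next visit to $y_j^+$, the next visit to $y_j^-$, and so on, up to $2n$ marks. He announces all marks in chronological order, naming $(j,\pm)$ for a mark at $y_j^\pm$. Each such proposal is accepted with unconditional probability $\delta$ by the type it names, and never by another type. If all are rejected, Bob reveals $b$ and the conversation ends. Call a transcript \emph{early} if it ends in an acceptance, and \emph{late} otherwise.

The path reaches $y_j^-$ with probability at least $2/3$. Each later crossing succeeds with probability at least $1-4\delta$. Since $\delta\le1/8$,
\begin{equation}\label{eq:early}
\P(\text{early})\ge n\delta\cdot\tfrac23\,(1-4\delta)^{1/\delta}\ge\tfrac38\cdot\tfrac23\cdot2^{-8}=2^{-10}.
\end{equation}

Write a posterior as $(x,y)$, where $x$ is the distribution of $a$ and $y$ is the probability of $b=1$. Put $D_j(x)=x_{(j,+)}-x_{(j,-)}$. At an early transcript, $x$ is a point mass on some $(j,\pm)$ and $y=y_j^\pm$. At a late transcript, $y\in\{0,1\}$ and $x_a$ is proportional to $1-\delta N_a$, where $N_a\le n$ counts the proposals naming $a$. The two counts in each pair differ by at most one. Thus a late posterior satisfies
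\begin{equation}\label{eq:late}
x_a\le1/M,\qquad |D_j(x)|\le\delta/M .
\end{equation}

\medskip\noindent\textbf{A potential that grows slowly.}\enspace
Let $g$ be the odd function with $g(z)=z$ on $[0,1]$, $g(z)=2-z$ on $[1,2]$, and $g(z)=0$ for $z\ge2$. Let $\psi(z)=2(|z|-1)^++(|z|-2)^+$. Checking the slopes at $\pm1$ and $\pm2$ shows that $\psi+g$ and $\psi-g$ are convex and $3$-Lipschitz. With $\kappa=3\delta/M$ and $z_j=(y-y_j)/\delta$, define
\[
V(x,y)=\sum_{j=1}^M\Bigl[D_j\,g(z_j)-\bigl(|D_j|-\kappa\bigr)^+\psi(z_j)\Bigr].
\]
This function is concave in $x$. Let $\widetilde D_j$ be $D_j$ truncated to $[-\kappa,\kappa]$. Then
\[
V=\sum_j\widetilde D_j\,g(z_j)-\sum_j\bigl(|D_j|-\kappa\bigr)^+\bigl(\psi-\operatorname{sign}(D_j)\,g\bigr)(z_j).
\]
The first sum has absolute value at most $\kappa$, because the windows are disjoint. The second sum is convex in $y$.

Each message is a mean-preserving split of $x$ alone or of $y$ alone, so it increases $\E V$ by at most $2\kappa$. Also $V=0$ at the prior. Hence the final posterior $(x,y)$ of any $T$-round conversation satisfies
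\begin{equation}\label{eq:upperV}
\E V(x,y)\le2\kappa T=6\cdot2^{-16}<2^{-13}.
\end{equation}

\medskip\noindent\textbf{Small leakage forces a large potential.}\enspace
Take a $T$-round simulation. Let $(x,y)$ be its final posterior, $(x^Z,y^Z)$ the posterior given $Z$, and $K=\KL(p_{\Pi'}\|p_Z)$. We claim that, almost surely,
\begin{equation}\label{eq:lowerV}
V(x,y)\ge\tfrac14\,\mathbf 1[Z\text{ is early}]-6K/\delta^2 .
\end{equation}

Suppose that $Z$ is early with type $(j,+)$; the case $(j,-)$ is symmetric. Then $Z$ determines $a$, so $x=x^Z$ and $V\ge(g-\psi)(z_j)$. The right side equals $1/2$ at $y=y^Z$. With $e=|y-y^Z|$,
\[
V\ge\tfrac12-3e/\delta\ge\tfrac14-9e^2/\delta^2 .
\]
Pinsker's inequality gives $2e^2\le K$, which proves \eqref{eq:lowerV} in this case.

Suppose that $Z$ is late. Then $Z$ determines $b$, so $y\in\{0,1\}$, $g(z_j)=0$ and $\psi(z_j)\le3/\delta$. Put $d_a=|\sqrt{x_a}-\sqrt{x^Z_a}|$. The squared Hellinger distance $\sum_ad_a^2$ is at most $K$. By \eqref{eq:late},
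\[
|x_a-x_a^Z|\le2\sqrt{x^Z_a}\,d_a+d_a^2\le\delta x_a^Z+2d_a^2/\delta\le\delta/M+2d_a^2/\delta .
\]
Using \eqref{eq:late} again, $(|D_j(x)|-\kappa)^+\le2(d_{(j,+)}^2+d_{(j,-)}^2)/\delta$. Summing over $j$ gives $V\ge-6K/\delta^2$, as claimed.

Combining \eqref{eq:early}, \eqref{eq:upperV} and \eqref{eq:lowerV} gives $6\,\E K/\delta^2\ge2^{-13}$. The leakage $\E K$ is therefore at least $2^{-16}\delta^2=2^{-48}M^2/T^2$. Finally, $M\ge\frac13\min\{m,\sqrt T\}$.
\end{proof}

\subsection{Consequences for welfare and information complexity}

We first return to games with ex-post IR constraints. The next bounds do not depend on the action set, the utilities or the prior.

\begin{corollary}\label{cor:ir}
Let $\pi$ be an ex-post IR conversation in a game as in Section~\ref{sec:actions}, where one agent has two types and the other has $m$. For every $T\ge2$, there are a $T$-round conversation and an action rule with exactly the same joint distribution of types and action as $\pi$, and hence the same welfare, such that:
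\begin{enumerate}
\item[(a)] if Bob is the binary agent, Alice best responds and Bob's regret has root mean square $O(m/T)$;
\item[(b)] if Alice is the binary agent, ex-post IR holds exactly and Alice's gain from switching to a best response has root mean square $O(m/T)$.
\end{enumerate}
If both agents are binary, either guarantee can be chosen.
\end{corollary}

\begin{proof}
Suppose that Bob is binary and $T\ge3$. Take the Bob-exact simulation from Lemmas~\ref{lem:fast} and~\ref{lem:trunc} with threshold $T-2$. At each internal node of that depth, graft the two-round simulation in which Alice reveals her type. The result has $q_B=q_B^Z$ at every transcript. Use Pinsker's inequality on the unchanged transcripts, and bound the total variation distance by one on the others. This gives
\[
\E\,\|q_A-q_A^Z\|_{\mathrm{TV}}^2=O(m^2/T^2).
\]
For $T=2$, the two-round simulation has the same properties. Since $q_B=q_B^Z$, Alice's best response is her action at $Z$. Bob's regret is zero at $Z$, so it is now at most $\|q_A-q_A^Z\|_{\mathrm{TV}}$. This proves (a).

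For (b), exchange the agents in this construction and let Alice play $r^*(a,q_B^Z)$. Now $q_A=q_A^Z$ and $\operatorname{supp}q_B\subseteq\operatorname{supp}q_B^Z$, so IR is preserved. Her gain from a best response is at most $2\|q_B-q_B^Z\|_{\mathrm{TV}}$.
\end{proof}

For an objective $\Phi$ on posteriors, let $W_T$ be the supremum of $\E\,\Phi(p)$ over $T$-round conversations, and let $W_\infty=\sup_TW_T$. These are the values obtained by alternating concavification. The objective may come from a game in which both agents act.

\begin{corollary}\label{cor:smooth}
Suppose that one agent is binary and that $\Phi-LH$ is a real-valued convex function for some $L\ge0$. Then $W_\infty-W_T\le CL\min\{1/T,m^2/T^2\}$ for all $T\ge2$. The condition on $\Phi$ holds whenever its gradient is $L$-Lipschitz.
\end{corollary}

\begin{proof}
In any simulation, $\E[p_{\Pi'}\mid Z]=p_Z$. Jensen's inequality for $\Phi-LH$ gives
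\[
\E\,\Phi(p_{\Pi'})\ge\E\,\Phi(p_Z)-L\leak_\mu(\pi').
\]
Now apply Theorem~\ref{thm:main}. The last claim holds because $-H(p)-\frac12\|p\|_2^2$ is convex.
\end{proof}

A \emph{task} specifies a finite output set and a set of admissible channels from type pairs to outputs. A conversation performs the task if some function of its transcript induces an admissible channel. Examples include computing a function, a relation or a randomized function, with or without error. The external and internal information costs of a conversation with transcript $\Pi$ are $I(\theta;\Pi)$ and $I(a;\Pi\mid b)+I(b;\Pi\mid a)$. Write $\mathrm{IC}$ for the infimum of either cost over conversations performing the task, and $\mathrm{IC}_T$ for the infimum over $T$-round ones.

\begin{corollary}\label{cor:ic}
For both costs, the supremum of $\mathrm{IC}_T-\mathrm{IC}$ over all tasks and priors on $\Theta_A\times\{0,1\}$ is $\Theta(\min\{1/T,m^2/T^2\})$.
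\end{corollary}

\begin{proof}
A simulation performs the same task as the original conversation. Its external cost is larger by exactly its leakage. Its internal cost is larger by $I(a;\Pi'\mid b,Z)+I(b;\Pi'\mid a,Z)$, which is at most twice the leakage.

For the lower bound, take the task of outputting the transcript of the conversation in our lower-bound proof. The conversations that perform it are the simulations, and their external cost is $I(\theta;Z)$ plus their leakage. The two costs coincide because the types are independent.
\end{proof}

\paragraph{Scope of the lower bound.}
The hard task in Corollary~\ref{cor:ic} is a randomized function that depends on $m$ and $T$. For a fixed Boolean function, the exponent $2$ is already optimal for AND~\cite{BGPW}. We do not show that Boolean functions need the factor $m^2$, or that the regret bounds in Corollary~\ref{cor:ir} are tight.

\section{Conclusion and Future Directions}

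When one agent is binary, every conversation reduces to a sequence of proposals, and the worst-case cost of a limit of $T$ rounds is $\Theta(\min\{1/T,m^2/T^2\})$. The construction behind this bound applies to welfare, participation constraints and information complexity.

Three directions lie beyond these results. First, the normal form uses the fact that Bob's beliefs lie on a line, and our results do not cover two agents who each have at least three types. Second, Corollary~\ref{cor:ir} and Theorem~\ref{thm:algo} relax either Bob's participation or Alice's obedience, and we give no rate when both must hold exactly. Finally, it would be useful to know whether the dependence on $1/\varepsilon$ in Theorem~\ref{thm:algo} can be made polynomial.

\appendix

\section{Proof of Theorem~\ref{thm:algo}}\label{app:algo}

\paragraph{Bob's walk.}
Let $N$ be the least even integer with $N\ge8/\varepsilon$. Observe $Y$ at time $0$, and then whenever it reaches a multiple of $1/N$ other than the last one observed. This gives a simple random walk whose expected absorption time from any start is at most $N^2/4$. By repeated use of Markov's inequality, it survives $n=(N^2/2)\lceil\log_2(4/\varepsilon)\rceil$ steps with probability at most $\varepsilon/4$. In that event, make one final observation when $Y$ is absorbed.

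There are at most $2^{n+2}$ partial or complete histories $\omega$ of observations. Let $y_\omega$ be the last value in $\omega$, and write $y(1)=y$ and $y(0)=1-y$. Then $\P(\omega\mid b)=2\P(\omega)y_\omega(b)$.

\paragraph{The linear program.}
Use variables $c_\omega(a,r)\ge0$, subject to
\begin{equation}\label{eq:budget}
\sum_{\omega\text{ a prefix of }\omega'}\ \sum_{r\in R}c_\omega(a,r)=1
\qquad\text{for every $a$ and every complete history }\omega'.
\end{equation}
These variables describe a conversation in which Bob reveals the observations one at a time. Along any history that extends $\omega$, type $a$ stops him at $\omega$ and then plays $r$ with total probability $c_\omega(a,r)$. She announces only whether she stops. The resulting joint distribution is
\[
\nu(\omega,a,b,r)=\mu(a)\mu(b)\,\P(\omega\mid b)\,c_\omega(a,r).
\]
Welfare is linear in the variables, and ex-post IR is the linear system
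\begin{equation}\label{eq:lpir}
\sum_{a,r}\nu(\omega,a,b,r)\bigl(u_B(a,b,r)-u_b^0\bigr)\ge0\qquad\text{for all }\omega,b .
\end{equation}
Alice's expected gain from a best response is
\begin{equation}\label{eq:gain}
\sum_{\omega,a,r}\P(\omega)\,\mu(a)\,c_\omega(a,r)\,\Delta_{a,r}(y_\omega),
\end{equation}
where
\[
\Delta_{a,r}(y)=\max_{r'\in R}\sum_b2\mu(b)\,y(b)\bigl(u_A(a,b,r')-u_A(a,b,r)\bigr).
\]
Each $\Delta_{a,r}$ is $2$-Lipschitz. Maximize welfare subject to \eqref{eq:budget}, \eqref{eq:lpir} and the requirement that \eqref{eq:gain} is at most $\varepsilon$. This takes the stated time and guarantees (a) and (c).

\paragraph{Comparison with an arbitrary conversation.}
Let $\pi$ be ex-post IR, and let $r_\ell(a)$ be Alice's action at transcript $\ell$. Such a conversation exists, since silence is ex-post IR. Construct $\cL$ from the same motion $Y$. For $\ell\in\cL$, let $\omega(\ell)$ be the history at the first observation made at or after $\tau_\ell$. Define
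\begin{align*}
f(\omega,\ell)&=\P\bigl(\ell\in\cL,\ \omega(\ell)=\omega\ \big|\ \text{the observations begin with }\omega\bigr),\\
c_\omega(a,r)&=\sum_\ell f(\omega,\ell)\,\alpha_\ell(a)\,\mathbf 1[r=r_\ell(a)].
\end{align*}
By the strong Markov property, $f(\omega,\ell)$ is unchanged if we also condition on later observations or on $b$. So \eqref{eq:budget} follows from Lemma~\ref{lem:list}(i), and
\[
\sum_\omega\P(\omega\mid b)f(\omega,\ell)=\P(\ell\in\cL\mid b)=\beta_\ell(b).
\]
The joint law of $(a,b,r)$, and hence the welfare, is therefore that of $\pi$. The same identity shows that $\P(\omega\mid b)f(\omega,\ell)>0$ implies $\beta_\ell(b)>0$. Thus \eqref{eq:lpir} is a nonnegative combination of IR constraints that $\pi$ satisfies.

Finally, \eqref{eq:gain} equals
\[
\E\sum_a\mu(a)\sum_{\ell\in\cL}\alpha_\ell(a)\,\Delta_{a,r_\ell(a)}(y_{\omega(\ell)}).
\]
We have $\Delta_{a,r_\ell(a)}(y_\ell)=0$ because Alice best responds in $\pi$. If the walk is absorbed within $n$ steps, then $|y_{\omega(\ell)}-y_\ell|\le2/N$ for all $\ell\in\cL$. The gain is therefore at most $4/N+2(\varepsilon/4)\le\varepsilon$. So the program has a feasible point with the welfare of $\pi$, which proves (b). \qed

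\section{Proofs for Section 4}\label{app:rounds}

\subsection{Proof of Lemma~\ref{lem:slow}}

We use the notation of Lemma~\ref{lem:list}. Let $H_2$ be the binary entropy function. Up to the absorption time, define
\[
J_t=\int_0^t\frac{ds}{2Y_s(1-Y_s)} .
\]
It\^o's formula and localization give, for stopping times $\tau\le\tau'$ no later than absorption,
\begin{equation}\label{eq:ito}
\E\bigl[H_2(Y_\tau)-H_2(Y_{\tau'})\mid\mathcal F_\tau\bigr]=\E\bigl[J_{\tau'}-J_\tau\mid\mathcal F_\tau\bigr].
\end{equation}
In particular, the final value of $J$ has mean $\ln2$.

Call a time a \emph{reporting time} if $J$ reaches a positive multiple of $\eta$ or $Y$ is absorbed. At each reporting time, Bob sends all entries of $\cL$ that have occurred and have not yet been sent. Empty reports are skipped, so the conversation is finite. Alice either accepts one entry of the report or rejects them all, in such a way that each $\ell\in\cL$ is accepted with total probability $\alpha_\ell(a)$. This is a simulation. Its expected length is at most $2(1+\ln2/\eta)\le4/\eta$. Here the bound on $J$ holds for each $b$, and hence under $\mu$, by the symmetry $Y\mapsto1-Y$.

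Let $\tau_\ell^+$ be the first reporting time at or after $\tau_\ell$. Apply \eqref{eq:var} with $\Xi$ consisting of $Z$ and the path up to $\tau_Z^+$. Given $(a,b)$ and $Z=\ell$, the path is conditioned only on $\tau_\ell<\infty$ and $Y_\infty=b$. Let $Q(\cdot\mid\ell)$ be the law of the stopped path given $\tau_\ell<\infty$ alone, and let $K_\ell(b)$ be the resulting relative entropy. Then
\[
\sum_b\frac{\beta_\ell(b)}{2\bar\beta_\ell}\,K_\ell(b)
=H_2(y_\ell)-\E\bigl[H_2(Y_{\tau_\ell^+})\mid\tau_\ell<\infty\bigr]\le\eta .
\]
Indeed, both sides of the equality are the mutual information between $Y_\infty$ and the stopped path given $\tau_\ell<\infty$, and the inequality follows from \eqref{eq:ito}. Since $\mu(a,b)\le\mu(a)$, the leakage is at most
\[
\sum_{a,b,\ell}\mu(a,b)\,\alpha_\ell(a)\beta_\ell(b)K_\ell(b)\le2\eta\sum_a\mu(a)\sum_\ell\alpha_\ell(a)\bar\beta_\ell=2\eta .
\]
This proves the lemma. \qed

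\subsection{Proof of Lemma~\ref{lem:trunc}}

We first prove the bound $8\varphi(T)$ when $T$ is a power of two, by induction and for all conversations and priors at once. A conversation simulates itself with zero leakage, so the quantity to be bounded can always be made at most $1$. This handles $T=1$. It also handles the step from $T$ to $2T$ when $\varphi(T)\ge1$.

Suppose that $\varphi(T)<1$. Take a simulation with leakage at most $\varphi(T)$ and expected length at most $T/8$. By Markov's inequality, its internal nodes of depth $T$ have total probability at most $1/8$. At each of them, graft the simulation given by the induction hypothesis for threshold $T$. By \eqref{eq:graft}, the result satisfies
\[
\leak+\P(\text{length}>2T)\le\varphi(T)+\tfrac18\cdot8\varphi(T)\le8\varphi(2T).
\]
For general $T$, round down to a power of two, which costs a factor of at most $4$. Every step preserves Bob-exactness. \qed

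\end{document}
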